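\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand\NMQC{\ensuremath{\mathsf{NMQC}_{\oplus}}}
\newcommand\ACC{\ensuremath{\mathsf{ACC}^0}}
\newcommand\ACm{\ensuremath{\mathsf{AC}^0[m]}}
\newcommand\AND{\ensuremath{\mathsf{AND}}}
\newcommand\OR{\ensuremath{\mathsf{OR}}}
\newcommand\NOT{\ensuremath{\mathsf{NOT}}}
\newcommand\MAJ{\ensuremath{\mathsf{MAJORITY}}}
\newcommand\Modm{\ensuremath{\mathsf{Mod}_m}}
\newcommand\tdeg{\mathsf{deg}_{\mathbb{T},\epsilon}}
\newcommand\pnorm[1]{\|#1\|_{(p)}}
\newcommand\ee{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{circuitrestatement}{Theorem~\ref{thm:main}}
\newtheorem*{symrestatement}{Theorem~\ref{thm:sym}}
\newtheorem{proposition}[theorem]{Proposition}
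\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Torus Approximations of \ACC\ Circuits\\ and a Cube-Root Bound for Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osaki and Mori showed that an $\ACm$ circuit of depth $d$ and size $s$ is
approximated within $\epsilon$ by a torus polynomial of degree
$O_{m,d}((\log s)^{\max\{1,\mu-1\}d}\log(1/\epsilon))$, where $m$ has
$\mu$ distinct prime factors. We strengthen this theorem in two ways.
First, we lower the exponent of $\log s$ to $d-1$ for $\mu=1$ and to
$(\mu-1)(d-1)+1$ for $\mu\ge2$, in exchange for logarithms of the number
of inputs. Second, we allow an arbitrary symmetric gate of fan-in $w$ on
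top of the circuit, at the cost of a factor $\widetilde O(w^{1/3})$.
The second part rests on a new bound for symmetric functions. At
inverse-polynomial error, every symmetric function of $n$ bits has torus
approximation degree $O(n^{1/3}(\log n)^{10/3})$. This refutes the
conjecture of Bhrushundi, Hosseini, Lovett, and Rao that $\MAJ$ requires
degree $\Omega(\sqrt{n/\log n})$. The proof confines the Hamming weight
to a short interval and interpolates on that interval by periodic
functions with many different prime periods. As an application, every
symmetric Boolean function has a bounded-error non-adaptive
measurement-based quantum computation with linear side-processing on
$2^{\widetilde O(n^{1/3})}$ qubits.
\end{abstract}

\section{Introduction}
Many circuit lower bounds come from showing that small circuits are close
to low-degree polynomials, while some explicit function is not. Razborov
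and Smolensky did this for $\mathsf{AC}^0[p]$ with polynomials over
$\mathbb F_p$~\cite{Raz87,Smo87}. To accommodate moduli with several prime
factors, Bhrushundi, Hosseini, Lovett, and Rao replaced the field by the
torus $\mathbb T=\mathbb R/\mathbb Z$~\cite{BHLR19}. For
$F\colon\{0,1\}^n\to\mathbb R$, let $\tdeg(F)$ be the least degree of a
real polynomial $P$ with
\[
 \|P(x)-F(x)\|_{\mathbb T}\le\epsilon\qquad\forall x\in\{0,1\}^n,
\]
where $\|\cdot\|_{\mathbb T}$ is the distance to the nearest integer. A
Boolean function $f$ is encoded as $F=f/2$.

This approach needs an upper bound for circuits and a lower bound for an
explicit function. The best upper bound so far is due to Osaki and
Mori~\cite[Theorem~2]{OM26}. If $m$ has $\mu$ distinct prime factors and
$C$ is an $\ACm$ circuit of depth $d$ and size $s$, they prove
\begin{equation}\label{eq:om}
 \tdeg(C/2)\le C_m^d(\log s)^{\nu d}\log(1/\epsilon),
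 \qquad \nu=\max\{1,\mu-1\}.
\end{equation}
The proposed lower bound is Conjecture~5 of~\cite{BHLR19}, which says that
$\MAJ_n/2$ needs degree $\Omega(\sqrt{n/\log n})$ at error $1/(20n)$. We
strengthen \eqref{eq:om}, and the stronger theorem disproves the
conjecture.

\paragraph{Modular circuits.}
Our bound covers a circuit with several outputs followed by any symmetric
function.

\begin{theorem}\label{thm:main}
Let $m\ge2$ have $\mu$ distinct prime factors. There is a constant $C_m$
with the following property. Let $C$ be an $\ACm$ circuit with $n\ge2$
inputs and $w\ge1$ outputs, of depth at most $d\ge1$ and size at most $s$.
Let $g\colon\{0,1\}^w\to\mathbb R$ be symmetric, let
$\epsilon\in(0,1/4)$, and put
\[
 E=\log(1/\epsilon),\qquad \Lambda=E+w^{1/3}E^{2/3}(\log w)^{13/3}.
\]
Then
\[
 \tdeg(g\circ C)\le
 \begin{cases}
  C_m^d(\log s)^{d-1}(\Lambda+\log n),&\mu=1,\\[2pt]
  C_m^d(\log s)^{(\mu-1)(d-1)+1}(\log n)^{\mu-2}\Lambda,&\mu\ge2.
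 \end{cases}
\]
\end{theorem}

The setting of \eqref{eq:om} is $w=1$ and $g(y)=y/2$, where $\Lambda=E$.
Since $n\le s$, Theorem~\ref{thm:main} implies \eqref{eq:om} up to the
value of $C_m$, and it lowers the exponent of $\log s$ by $|\mu-2|$.
For $\mu=1$ it saves a factor of order $\min\{\log s,\,E\log s/\log n\}$,
and its depth-one case is the bound $O(\log(n/\epsilon))$ for $\AND_n$
from~\cite{OM26}. For $\mu\ge3$ it saves a factor
$(\log s/\log n)^{\mu-2}$, which is a power of $n$ when
$s=2^{n^{\Omega(1)}}$. For $w=1$ it saves nothing if $\mu=2$, or if
$\mu\ge3$ and $s$ is polynomial in $n$. In the latter case
Proposition~\ref{prop:circuit} still gains on circuits with few modular
gates on each path, because it charges an $\AND$ gate one factor of
$\log s$ instead of $\mu-1$. The dependence on $w$ is new for every $m$.

\paragraph{Symmetric functions and the majority function.}
The exponent $1/3$ comes from the case of a symmetric gate alone.

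\begin{theorem}\label{thm:sym}
For every $n\ge2$, every symmetric $F\colon\{0,1\}^n\to\mathbb R$, and
every $\epsilon\in(0,1/4)$,
\[
 \tdeg(F)=O\bigl(n^{1/3}(\log(n/\epsilon))^{2/3}(\log n)^{8/3}\bigr).
\]
The implied constant is absolute.
\end{theorem}

\begin{corollary}\label{cor:maj}
For every fixed $c>0$ and $n^{-c}\le\epsilon<1/4$,
\[
 \tdeg(\MAJ_n/2)=O\bigl(n^{1/3}(\log n)^{10/3}\bigr).
\]
In particular, Conjecture~5 of~\cite{BHLR19} is false.
\end{corollary}

The conjectured bound is a theorem for symmetric
polynomials~\cite[Corollary~23]{BHLR19}, so our polynomials are
necessarily asymmetric. Table~\ref{tab:bounds} summarizes the comparison
with earlier bounds.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Target & Earlier degree bound & This work\\
\midrule
$\ACm$, $\mu=1$ & $L^dE$ \cite{OM26} & $L^{d-1}(E+\log n)$\\
$\ACm$, $\mu\ge2$ & $L^{(\mu-1)d}E$ \cite{OM26}
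  & $L^{(\mu-1)(d-1)+1}(\log n)^{\mu-2}E$\\
$\MAJ_n$, $\epsilon=1/(20n)$ & $n^{1/2}(\log n)^{3/2}$ \cite{AW15,BHLR19}
  & $n^{1/3}(\log n)^{10/3}$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on torus approximation degree, with $L=\log s$ and
$E=\log(1/\epsilon)$. Factors depending only on $m$ and $d$ are omitted.}
\label{tab:bounds}
\end{table}

\paragraph{Conditional lower bounds for the majority function.}
Osaki and Mori combine \eqref{eq:om} with the conjecture to obtain a size
lower bound for $\MAJ$. Corollary~\ref{cor:maj} shows that the hypothesis
of this deduction fails. The approach itself remains open, since any
superpolylogarithmic degree bound at inverse-polynomial error would give
$\MAJ\notin\ACC$. If the degree at such an error is $\Omega(n^\kappa)$
with $\kappa>0$, then Theorem~\ref{thm:main} gives
\[
 \log s=\widetilde\Omega_{m,d}\bigl(n^{\kappa/((\mu-1)(d-1)+1)}\bigr)
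 \qquad(\mu\ge2),
\]
and Theorem~\ref{thm:sym} says that $\kappa\le1/3$.

\paragraph{Proof ideas.}
Let $\delta_q(z)$ indicate that $q$ divides $z$. For a prime $p$, the
function $\alpha\delta_p(|x|-b)$ has an approximation of degree
$p\log(1/\eta)$ and error $\eta$, however large the real weight $\alpha$
is. A sum of such terms costs only the largest of their degrees, even if
the terms use different primes. Periodic functions whose periods are the
primes near $Q$ span a space of dimension about $Q^2/\log Q$, and they can
interpolate any function on an interval of that length. The interpolation
coefficients may be huge, but this is harmless modulo one. Taking
$Q\approx\sqrt n$ handles all symmetric functions.

To use smaller primes, we first confine $|x|$ to an interval of length
about $n/Q$. Two difficulties arise. First, the huge coefficients would
magnify any error in locating $|x|$. We therefore use a Boolean function
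that is correct on every input, namely a DNF of threshold functions on
samples of about $Q^2$ bits. Second, multiplying two functions normally
multiplies their degree bounds. We avoid this by showing that a threshold
function on $Q^2$ bits has polynomially bounded Fourier $\ell_1$ norm
modulo \emph{every} prime $p>Q$. It can then be expanded in characters
modulo the prime of the periodic function that it multiplies, and the
product still has degree $\widetilde O(Q)$. Balancing $n/Q$ against $Q^2$
gives $Q\approx n^{1/3}$.

For circuits we follow the top-down substitution of~\cite{OM26}, in which
each step multiplies the degree by $O(\log s)$. We need fewer such steps
for three reasons. Sampling has to succeed only on the $2^n$ inputs of the
circuit. Most prime factors of the bottom gates can be removed at a cost
of $\log n$ each. Finally, visiting the prime factors cyclically lets each
gate start as soon as its inputs are available.

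\paragraph{Application to quantum computation.}
Torus degree bounds the number of qubits in non-adaptive
measurement-based quantum computation with linear side-processing
($\NMQC$). Theorem~\ref{thm:sym} gives $2^{\widetilde O(n^{1/3})}$ qubits
for every symmetric Boolean function at inverse-polynomial error.

\paragraph{Organization.}
Sections~\ref{sec:related} and~\ref{sec:prelim} contain related work and
definitions. Section~\ref{sec:tests} collects the tools for modular zero
tests, and Section~\ref{sec:fourier} develops Fourier bounds modulo a
prime. Section~\ref{sec:circuits} treats circuits.
Section~\ref{sec:symmetric} proves Theorems~\ref{thm:sym}
and~\ref{thm:main}. Section~\ref{sec:quantum} gives the quantum
application, and Section~\ref{sec:conclusion} lists open questions.

\section{Related work}\label{sec:related}
\paragraph{Polynomial representations of $\ACC$.}
The closest work is~\cite{OM26}. From it we take the approximation of
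weighted zero tests and the method of sampling monomials and characters
together. That method builds on the Fourier sampling of Bruck and
Smolensky~\cite{BS92} and the linearization of Chen and
Papakonstantinou~\cite{CP19}. Merging adjacent steps that use the same
prime goes back to Beigel and Tarui~\cite{BT91} and is used
in~\cite[Appendix~A]{OM26}. Our exponent $(\mu-1)(d-1)+1$ also occurs in
the work of Idziak, Kawa{\l}ek, and Krzaczkowski~\cite{IKK22}. When all
prime factors of $m$ are at least $\mu$, they compute $\AND_n$ in depth
$d$ with generalized modular gates and size
$2^{\widetilde O(n^{1/((\mu-1)(d-1)+1)})}$.

\paragraph{Torus degree of symmetric functions.}
Alman and Williams gave probabilistic polynomials of degree
$O(\sqrt{n\log(1/\epsilon)})$ for symmetric Boolean functions~\cite{AW15}.
Together with~\cite[Lemma~14]{BHLR19}, these give the earlier bound for
$\MAJ$ in Table~\ref{tab:bounds}. Sums over several primes appear already
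in~\cite{BHLR19}, where averaging zero tests approximates an exact-weight
function in degree $\operatorname{polylog}(n/\epsilon)/\epsilon$. We use
the primes for exact interpolation instead. Krishan and
Vishwanathan~\cite{KV26} developed a duality approach to the conjecture
and proved a lower bound of $\Omega(\log(1/\epsilon))$. Wesonga proved
that $D(B+1)=\Omega(n)$ when the integer part of a degree-$D$
approximation to $\MAJ_n/2$ varies by at most $B$~\cite{Wes26}. Our
construction places no useful bound on $B$, so the two results are
compatible.

\paragraph{Sampling and approximate counting.}
Estimating the Hamming weight from a sample and then treating a short
interval separately is the strategy of~\cite{AW15}. Alman, Chan, and
Williams combined it with Chebyshev polynomials to obtain probabilistic
polynomial threshold functions of degree
$\widetilde O(n^{1/3})$~\cite{ACW16}. Their exponent comes from the same
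balance as ours. Their polynomials are random and control only the sign
and a gap, whereas we need one polynomial with prescribed values modulo
one. Our DNF is the classical construction for approximate counting of
Ajtai and Lautemann~\cite{Ajt83,Lau83}. For fourth roots of unity, the
identity behind Lemma~\ref{lem:threshold} is the sum-over-Cliffords
decomposition of a phase gate~\cite{BBC19}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Logarithms are binary, $n\ge2$, and $|x|$ is the Hamming weight of $x$. We
write $\ee(a)=\exp(2\pi\ii a)$. The notations $\widetilde O$ and
$\widetilde\Omega$ hide polylogarithmic factors. The function $\MAJ_n$ is
one exactly when $|x|\ge n/2$.

\subsection{Circuit classes}
We use the conventions of~\cite{OM26}. An $\ACm$ circuit has $\NOT$ gates
and unbounded-fan-in $\AND$ and $\Modm$ gates. A $\Modm$ gate applies
$\delta_m$ to the sum of its inputs. Negations are free and are regarded
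as part of the wires, so a \emph{gate} is an $\AND$ or $\Modm$ gate. The
size is the number of gates plus $n$, and the depth is the largest number
of gates on a path. We identify a gate with the function of
$x\in\{0,1\}^n$ that it computes.

\subsection{Torus polynomials}
Two real functions $F,F'$ on $\{0,1\}^n$ are \emph{$\eta$-close} if
$\|F(x)-F'(x)\|_{\mathbb T}\le\eta$ for all $x$. Errors add under sums. If
$F,F'$ are $\eta$-close and $h$ is integer-valued with $|h|\le H$, then
$hF$ and $hF'$ are $H\eta$-close.

\begin{definition}
Let $V$ be a finite set of Boolean functions on $\{0,1\}^n$. A
\emph{$V$-polynomial} of degree at most $D$ is a function
\[
 \sum_{S\subseteq V,\ |S|\le D}\beta_S\prod_{v\in S}v,
 \qquad\beta_S\in\mathbb R.
\]
It is \emph{integral} if all $\beta_S$ are integers. A \emph{$q$-test of
degree $t$ over $V$} is a function $\delta_q(G)$, where $G$ is an integral
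$V$-polynomial of degree at most $t$.
\end{definition}

Ordinary polynomials correspond to $V=X=\{x_1,\dots,x_n\}$. The sum above
has at most $(|V|+1)^D$ terms. Shifting the coefficients by integers does
not change it modulo one, so we may always assume $|\beta_S|\le1/2$.

\section{Approximating modular zero tests}\label{sec:tests}
We use two results of Osaki and Mori.

\begin{fact}[{\cite[Lemmas~9 and~11]{OM26}}]\label{fact:om}
\leavevmode
\begin{enumerate}
\item[(a)] For a prime power $q=p^e$ and $k\ge1$, some
$H_{q,k}\in\mathbb Q[z]$ of degree at most $(q-1)k$ satisfies
$H_{q,k}(z)\equiv\delta_q(z)/p^k\pmod1$ for all integers $z$.
\item[(b)] If $m$ has $\mu$ distinct prime factors, $G$ is an affine
integer polynomial in $x_1,\dots,x_n$, $\alpha\in\mathbb R$, and
$\epsilon\in(0,1/2)$, then
\[
 \tdeg(\alpha\delta_m(G))\le(m-1)(\log(n+1))^{\mu-1}\log(\mu/\epsilon).
\]
\end{enumerate}
\end{fact}

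Part (a) has the following consequences, both also found in~\cite{OM26}.

\begin{lemma}[Prime-power tests]\label{lem:primepower}
Let $q=p^e$ be a prime power.
\begin{enumerate}
\item[(a)] For $\alpha\in\mathbb R$ and $\eta\in(0,1/2)$, some
$R\in\mathbb R[z]$ of degree at most $(q-1)\log(1/\eta)$ satisfies
$\|R(z)-\alpha\delta_q(z)\|_{\mathbb T}\le\eta$ for all integers $z$.
\item[(b)] A $q$-test of degree one over $V$ is congruent modulo $q$ to an
integral $V$-polynomial of degree at most $e(q-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $k=\lceil\log_p(1/(2\eta))\rceil\le\log(1/\eta)$ and take
$R=cH_{q,k}$, where $c$ is an integer nearest to $\alpha p^k$. For (b),
write the test as $\delta_q(\ell(y))$, with one Boolean variable for each
member of $V$. The polynomial $qH_{q,e}(\ell(y))$ is an integer congruent
to $\delta_q(\ell(y))$ modulo $q$ at every Boolean $y$. By M\"obius
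inversion its multilinear form has integer coefficients.
\end{proof}

The next lemma is the sampling argument of~\cite{BS92,OM26}. Its union
bound is over the $2^n$ inputs, whatever the functions $G_j$ are built
from.

\begin{lemma}[Sampling]\label{lem:sampling}
Let $q\ge2$ and $A\ge1$. Suppose that $F=\sum_jc_j\,\ee(G_j/q)$ is
real-valued, where $G_j\colon\{0,1\}^n\to\mathbb Z$, $c_j\in\mathbb C$,
and $\sum_j|c_j|\le A$. For $\eta\in(0,1/2)$, there is a real linear
combination $\widetilde F$ of at most
$M=q\lceil8(n+1)A^2/\eta^2\rceil$ functions $\delta_q(G_j-b)$, with
$b\in\mathbb Z$, such that $|F-\widetilde F|\le\eta/2$ everywhere.
\end{lemma}
\begin{proof}
We may assume $A'=\sum_j|c_j|>0$. Pick $j$ with probability $|c_j|/A'$ and
set $Z=A'\operatorname{Re}\bigl(c_j\ee(G_j/q)/|c_j|\bigr)$. Then
$|Z|\le A$ and $\mathbb E[Z]=F$. Let $\widetilde F$ be the average of
$M/q$ independent copies of $Z$. By Hoeffding's inequality, at each fixed
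input it deviates from $F$ by more than $\eta/2$ with probability at most
$2\exp(-(n+1))<2^{-n}$. Some outcome therefore works for all inputs. Each
copy of $Z$ depends only on the residue of one $G_j$ modulo $q$, so it is
a real combination of $q$ functions $\delta_q(G_j-b)$.
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
Let $U,V$ be sets of Boolean functions with $|U|\le r$, where $r\ge1$. Let
$F$ be a $U$-polynomial of degree at most $D$, let $\eta\in(0,1/4)$, and
put $B=D\log(r+1)+\log(1/\eta)$.
\begin{enumerate}
\item[(a)] If $q$ is a prime power and every member of $U$ is a $q$-test
of degree $t$ over $V$, then $F$ is $\eta$-close to a $V$-polynomial of
degree $O_{q,t}(B)$.
\item[(b)] If $q$ is a prime power and every member of $U$ is a product of
such tests, then the same holds with degree $O_{q,t}(B+\log n)$.
\item[(c)] If $q$ has $\mu'$ distinct prime factors and every member of
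$U$ is a product of $q$-tests of degree one over $X$, then $F$ is
$\eta$-close to an $X$-polynomial of degree
$O_q((\log n)^{\mu'-1}(B+\log n))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that the coefficients of $F$ have absolute value at most $1/2$.
Each monomial of $F$ is a product of tests, and
\begin{equation}\label{eq:characters}
 \prod_{l=1}^k\delta_q(G_l)
 =q^{-k}\sum_{a\in\{0,\dots,q-1\}^k}
   \ee\Bigl(\frac{a_1G_1+\dots+a_kG_k}{q}\Bigr).
\end{equation}
In case (a) we have $k\le D$. Taking real parts writes $F$ as a real
combination of at most $N=(r+1)^Dq^{D+1}$ tests of degree $t$. Apply
Lemma~\ref{lem:primepower}(a) to each with error $\eta/N$, and note that
$\log(N/\eta)=O_q(B)$.

In cases (b) and (c), equation \eqref{eq:characters} shows that
Lemma~\ref{lem:sampling} applies with $A=(r+1)^D$. Approximate each of the
resulting weighted tests with error $\eta/(2M)$, using
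Lemma~\ref{lem:primepower}(a) in case (b) and Fact~\ref{fact:om}(b) in
case (c). The bounds follow from $\log(2M/\eta)=O_q(B+\log n)$.
\end{proof}

\section{Torus approximation from modular Fourier bounds}\label{sec:fourier}
\begin{definition}[Fourier $\ell_1$ norm modulo $p$]
For a prime $p$ and $F\colon\{0,1\}^n\to\mathbb C$, let $\pnorm F$ be the
minimum of $\sum_a|c_a|$ over all expansions
\[
 F(x)=\sum_{a\in\{0,\dots,p-1\}^n}c_a\,\ee(a\cdot x/p)
 \qquad\forall x\in\{0,1\}^n.
\]
\end{definition}

For $p=2$ this is the usual Fourier $\ell_1$ norm. For larger $p$ the
expansion is not unique, because it is imposed only on Boolean points.
Products of characters are characters, so
$\pnorm{FF'}\le\pnorm F\pnorm{F'}$. By \eqref{eq:characters},
$\pnorm{\delta_p(|x|-b)}\le1$. The case $p=2$ of the following proposition
is~\cite[Theorem~1]{OM26}.

\begin{proposition}\label{prop:fourier}
For every prime $p$, every $F\colon\{0,1\}^n\to\mathbb R$, and every
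$\epsilon\in(0,1/2)$,
\[
 \tdeg(F)=O\left(p\log\frac{np(1+\pnorm F)}{\epsilon}\right),
\]
with an absolute implied constant.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:sampling} with $q=p$, $A=1+\pnorm F$, and
$\eta=\epsilon$. Approximate each of the at most $M$ weighted tests by
Lemma~\ref{lem:primepower}(a) with error $\epsilon/(2M)$. The sum has
degree at most $(p-1)\log(2M/\epsilon)$.
\end{proof}

We next show that a symmetric function of about $p^2$ bits has small norm
modulo $p$.

\begin{lemma}[Functions of a short sum]\label{lem:threshold}
Let $h(x)=\varphi(x_{i_1}+\dots+x_{i_k})$, where
$\varphi\colon\{0,\dots,k\}\to\{0,1\}$ and indices may repeat. For every
prime $p$,
\[
 \pnorm h\le(k+1)\,2^{4k/p^2}.
\]
\end{lemma}
\begin{proof}
We first bound the norm of $\ee(\theta x_1)$ for real $\theta$. Let
$a=\lfloor p\theta\rfloor$, $\psi=\pi/p$, and
$\phi=\pi(\theta-a/p)\in[0,\psi]$. Comparing real and imaginary parts
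gives, for $\sigma=\pm1$,
\[
 \sin\psi\,\exp(\ii\sigma\phi)
 =\sin(\psi-\phi)+\sin\phi\,\exp(\ii\sigma\psi).
\]
Substitute $\sigma=2x_1-1$ and multiply by
$\exp(\ii\phi)\,\ee(ax_1/p)/\sin\psi$. For $x_1\in\{0,1\}$ we obtain
\[
 \ee(\theta x_1)=c_0\,\ee(ax_1/p)+c_1\,\ee((a+1)x_1/p),
\]
where
\[
 |c_0|+|c_1|=\frac{\sin(\psi-\phi)+\sin\phi}{\sin\psi}
 \le\frac{2\sin(\psi/2)}{\sin\psi}=\frac1{\cos(\psi/2)}\le2^{4/p^2}.
\]
The last step uses $\cos u\ge1-u^2/2\ge\exp(-u^2)$ for $0\le u\le1$.

By submultiplicativity, $\ee(\theta(x_{i_1}+\dots+x_{i_k}))$ has norm at
most $2^{4k/p^2}$. Fourier inversion on $\mathbb Z/(k+1)\mathbb Z$ writes
$h$ as a combination of $k+1$ such functions, with coefficients of
absolute value at most one.
\end{proof}

\section{From modular circuits to torus polynomials}\label{sec:circuits}
Fix $m\ge2$ with $\mu$ distinct prime factors, and let
$\nu=\max\{1,\mu-1\}$. Call a gate a \emph{bottom gate} if no gate feeds
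it.

\begin{definition}[Weighted depth]
Give $\AND$ gates weight one and $\Modm$ gates weight $\nu$. Set
$\tau(\gamma)=0$ for a bottom gate $\gamma$. For any other gate, let
$\tau(\gamma)$ be its weight plus the largest $\tau(\gamma')$ over the
gates $\gamma'$ that feed it. Let $\tau(C)$ be the largest of these values
in $C$, or zero if $C$ has no gates.
\end{definition}

In depth $d\ge1$ we have $\tau(C)\le\nu(d-1)$. If no path contains more
than $h$ modular gates, then also $\tau(C)\le d-1+(\nu-1)h$.

For $\mu\ge2$, write $m=q_1\cdots q_\mu$ as a product of pairwise coprime
prime powers, and extend the indices to all integers by $q_{j+\mu}=q_j$.
The next lemma evaluates the circuit in rounds, where round $j$ uses only
the modulus $q_j$.

\begin{lemma}[Cyclic schedule]\label{lem:schedule}
Let $\mu\ge2$. There is a constant $t=t(m)$ such that every $\ACm$ circuit
of size at most $s$ admits sets
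$X\subseteq V_0\subseteq V_1\subseteq\cdots$ of at most $\mu s$ Boolean
functions each, satisfying the following for all $j\ge0$.
\begin{enumerate}
\item[(i)] Every gate $\gamma$ with $\tau(\gamma)\le j$ is congruent
modulo $q_{j+1}$ to an integral $V_j$-polynomial of degree at most $t$.
\item[(ii)] Every member of $V_{j+1}$ is a product of $q_{j+1}$-tests of
degree $t$ over $V_j$.
\item[(iii)] Every member of $V_0$ is a product of $(m/q_1)$-tests of
degree one over $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a $\Modm$ gate $\gamma$, let $\Sigma_\gamma$ be the sum of its inputs
and put $\gamma^{(i)}=\delta_{q_i}(\Sigma_\gamma)$. By the Chinese
remainder theorem, $\gamma$ is the product of any $\mu$ consecutive
functions $\gamma^{(i)}$. Let $V_j$ consist of
\begin{itemize}
\item the input variables and the $\AND$ gates with $\tau(\gamma)\le j$;
\item the $\Modm$ gates with $\tau(\gamma)<j$;
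\item the functions $\gamma^{(i)}$, for $\Modm$ gates $\gamma$ and
$\tau(\gamma)-\mu+2\le i\le\min\{\tau(\gamma),j\}$.
\end{itemize}
Each gate contributes at most $\mu$ functions. Take
$t=\mu+\max e(p^e-1)$, where $p^e$ ranges over $q_1,\dots,q_\mu$. Below we
write $q=q_{j+1}$.

(i) There is nothing to prove if $\gamma\in V_j$. Otherwise $\gamma$ is a
$\Modm$ gate with $\tau(\gamma)=j$, and
\[
 \gamma=\gamma^{(j+1)}\prod_{i=j-\mu+2}^{j}\gamma^{(i)}.
\]
The last $\mu-1$ factors belong to $V_j$. Every gate $\gamma'$ feeding
$\gamma$ has $\tau(\gamma')<j$, so it also belongs to $V_j$. Hence
$\gamma^{(j+1)}$ is a $q$-test of degree one over $V_j$, and
Lemma~\ref{lem:primepower}(b) completes the argument.

(ii) A Boolean function congruent to $R$ modulo $q$ equals
$\delta_q(R-1)$. This covers the members of $V_j$ and, by (i), the $\Modm$
gates with $\tau(\gamma)=j$. If $\gamma$ is an $\AND$ gate with
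$\tau(\gamma)=j+1$, then (i) applies to all gates feeding it. Each of its
inputs, negated or not, is therefore a $q$-test of degree $t$ over $V_j$,
and $\gamma$ is their product. The remaining members of $V_{j+1}$ are
functions $\gamma^{(j+1)}$ with $\tau(\gamma)-\mu+2\le j+1$. The gates
$\gamma'$ feeding such a $\gamma$ have
$\tau(\gamma')\le\tau(\gamma)-(\mu-1)\le j$. By (i), $\Sigma_\gamma$ is
congruent modulo $q$ to an integral $V_j$-polynomial of degree at most
$t$, so $\gamma^{(j+1)}$ is a test of the required form.

(iii) Put $m'=m/q_1\ge2$. A literal or constant $\ell$ equals
$\delta_{m'}(\ell-1)$, which covers the variables and the bottom $\AND$
gates. A $\Modm$ gate that is not a bottom gate has
$\tau(\gamma)\ge\mu-1$ and contributes nothing to $V_0$. A bottom $\Modm$
gate contributes $\gamma^{(i)}$ for $2-\mu\le i\le0$. The moduli of these
tests are $q_2,\dots,q_\mu$, so
$\gamma^{(i)}=\delta_{m'}((m'/q_i)\Sigma_\gamma)$.
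\end{proof}

\begin{proposition}\label{prop:circuit}
There is a constant $A_m$ with the following property. Let $C$ be an
$\ACm$ circuit with $n$ inputs and $w$ outputs, of depth at most $d\ge1$
and size at most $s$, and let $\tau=\tau(C)$. Let $P$ be a real polynomial
of degree at most $D$ in $w$ variables, let $\epsilon\in(0,1/4)$, and put
$\Lambda_0=D\log(w+1)+\log(1/\epsilon)$. Then
\[
 \tdeg(P\circ C)\le
 \begin{cases}
  A_m^d(\log s)^{\tau}(\Lambda_0+\log n),&\mu=1,\\[2pt]
  A_m^d(\log s)^{\tau+1}(\log n)^{\mu-2}\Lambda_0,&\mu\ge2.
 \end{cases}
\]
\end{proposition}
\begin{proof}
After absorbing negations and constants into $P$, the function $P\circ C$
is a $U$-polynomial of degree at most $D$, where $U$ is a set of at most
$w$ gates and variables. We apply Lemma~\ref{lem:subst} at most $\tau+2$
times, each time with error $\eta=\epsilon/(\tau+2)$. Put
$\Lambda_1=D\log(w+1)+\log(1/\eta)\le(\tau+2)\Lambda_0$.

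We use the following estimate repeatedly. Suppose the current polynomial
has degree at most $D'$, where $D'\ge\Lambda_1$, over a set of at most
$\mu s$ functions. Since $n\le s$, the quantity $B$ of
Lemma~\ref{lem:subst} then satisfies
\begin{equation}\label{eq:step}
 B+\log n\le D'\log(\mu s+1)+\log(1/\eta)+\log n=O_m(D'\log s).
\end{equation}

\emph{Prime-power moduli.}
Let $\mu=1$. For $j\ge-1$, let $V_j$ consist of the variables and the
gates with $\tau(\gamma)\le j$, so that $V_{-1}=X$ and
$U\subseteq V_\tau$. For $j\ge0$, each member of $V_j$ is a product of
$m$-tests of degree one over $V_{j-1}$. Lemma~\ref{lem:subst}(b) replaces
$P\circ C$ by a $V_{\tau-1}$-polynomial of degree
$O_m(\Lambda_1+\log n)$. Another $\tau$ applications reach $X$, and by
\eqref{eq:step} each multiplies the degree bound by $O_m(\log s)$.

\emph{Other moduli.}
Let $\mu\ge2$ and take the sets of Lemma~\ref{lem:schedule}. By (i), every
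member of $U$ is a single test $\delta_{q_{\tau+1}}(R-1)$ of degree $t$
over $V_\tau$. Lemma~\ref{lem:subst}(a) gives a $V_\tau$-polynomial of
degree $O_m(\Lambda_1)$. By (ii) and \eqref{eq:step}, $\tau$ applications
of Lemma~\ref{lem:subst}(b) reach $V_0$, each at the cost of a factor
$O_m(\log s)$. By (iii), Lemma~\ref{lem:subst}(c) with $q=m/q_1$ then
reaches $X$ at the cost of a factor $O_m(\log s\,(\log n)^{\mu-2})$.

In both cases the errors sum to at most $\epsilon$. The constants
accumulate to at most $(\tau+2)c_m^{\tau+2}$ for some $c_m\ge1$ depending
only on $m$. As $\tau\le\nu(d-1)$, this is at most $A_m^d$ for a suitable
$A_m$.
\end{proof}

\section{From symmetric functions to torus polynomials}\label{sec:symmetric}
\subsection{Interpolation and localization}
\begin{lemma}[Interpolation with prime periods]\label{lem:interpolation}
Let $\mathcal P$ be a nonempty finite set of primes and let $K\ge1$. On a
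set of at most $K\sum_{p\in\mathcal P}(p-1)$ consecutive integers, every
real function is a real linear combination of the functions
\[
 z^j\delta_p(z-b),\qquad p\in\mathcal P,\quad0\le b<p,\quad0\le j<K.
\]
\end{lemma}
\begin{proof}
The polynomial $\prod_{p\in\mathcal P}(1+T+\dots+T^{p-1})^K$ is monic, has
constant term one, and has degree $K\sum_p(p-1)$. The given function
therefore extends to a sequence on $\mathbb Z$ that satisfies the linear
recurrence with this characteristic polynomial. The roots are the
primitive $p$th roots of unity for $p\in\mathcal P$. Different primes give
different roots, so each has multiplicity $K$. Hence the sequence is a
complex combination of the functions $z^j\zeta^z$, where $\zeta$ is a root
and $j<K$. Substitute $\zeta^z=\sum_{b=0}^{p-1}\zeta^b\delta_p(z-b)$,
where $p$ is the order of $\zeta$, and take real parts.
\end{proof}

\begin{lemma}[Localization]\label{lem:localization}
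Let $Q\ge1$, $\Delta\ge n/Q$, and $k=\lceil Q^2\log(2n)\rceil$. For every
real $\theta$ there is a Boolean function
\[
 W=\bigvee_{a=1}^n\bigwedge_{a'=1}^nh_{a,a'},
\]
where each $h_{a,a'}$ is a Boolean function of a sum of $k$ input bits
(with repetitions allowed), such that $W(x)=0$ whenever
$|x|\le\theta-\Delta$ and $W(x)=1$ whenever $|x|\ge\theta+\Delta$.
\end{lemma}
\begin{proof}
For each pair $(a,a')$, draw $i_1,\dots,i_k$ uniformly and independently
from $\{1,\dots,n\}$. Let $h_{a,a'}(x)=1$ exactly when
$\frac nk(x_{i_1}+\dots+x_{i_k})\ge\theta$. Fix $x$ with
$\bigl||x|-\theta\bigr|\ge\Delta$. By Hoeffding's inequality, each
$h_{a,a'}$ differs at $x$ from the required value of $W$ with probability
at most $\rho=\exp(-2k/Q^2)<1/(2n)$, independently of the others.

If $|x|\le\theta-\Delta$, then $W(x)=1$ with probability at most
$n\rho^n$. If $|x|\ge\theta+\Delta$, then $W(x)=0$ with probability at
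most $(n\rho)^n$. Both probabilities are less than $2^{-n}$, so some
choice is correct for all such $x$.
\end{proof}

The key step is that $W$ can be multiplied by a zero test modulo any prime
above $Q$ at only polylogarithmic extra cost.

\begin{lemma}[Localized zero tests]\label{lem:product}
Let $1\le Q\le n$, let $W$ be as in Lemma~\ref{lem:localization}, and let
$p$ be a prime with $Q<p\le2Q$. For all $\alpha\in\mathbb R$,
$b\in\mathbb Z$, and $\eta\in(0,1/4)$, the function
$\alpha W(x)\delta_p(|x|-b)$ is $\eta$-close to a polynomial of degree
$O(Q(\log n)^2\log(n/\eta))$. The implied constant is absolute.
\end{lemma}
\begin{proof}
Regard the $\OR$ of $\AND$s defining $W$ as a circuit with $n^2$
independent inputs. It has depth two and size $n^2+n+1$. Apply
Proposition~\ref{prop:circuit} to it with $m=2$, $w=1$, $P(y)=\alpha y$,
and error $\eta/2$. Then substitute the functions $h_{a,a'}$ for the
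inputs. This shows that $\alpha W$ is $(\eta/2)$-close to
\[
 Y=\sum_{|S|\le D}\beta_S\prod_{(a,a')\in S}h_{a,a'},
 \qquad|\beta_S|\le\tfrac12,\qquad D=O(\log n\,\log(n/\eta)).
\]
Multiplying by a Boolean function does not increase the error. Thus the
target is $(\eta/2)$-close to the real function
$Z(x)=Y(x)\delta_p(|x|-b)$.

We have $k/p^2\le\log(2n)+1$ and $k=n^{O(1)}$, so
Lemma~\ref{lem:threshold} gives $\pnorm{h_{a,a'}}\le n^{c}$ for an
absolute constant $c$. Since $\pnorm{\delta_p(|x|-b)}\le1$,
\[
 \pnorm Z\le(n^2+1)^Dn^{cD}.
\]
By Proposition~\ref{prop:fourier}, $Z$ is $(\eta/2)$-close to a polynomial
of degree
\[
 O\bigl(p(D\log n+\log(np/\eta))\bigr)
 =O\bigl(Q(\log n)^2\log(n/\eta)\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}
\begin{symrestatement}[Restated]
For every $n\ge2$, every symmetric $F\colon\{0,1\}^n\to\mathbb R$, and
every $\epsilon\in(0,1/4)$,
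\[
 \tdeg(F)=O\bigl(n^{1/3}(\log(n/\epsilon))^{2/3}(\log n)^{8/3}\bigr).
\]
\end{symrestatement}
\begin{proof}
Write $F(x)=\varphi(|x|)$, where $\varphi$ vanishes on the integers
outside $\{0,\dots,n\}$, and put $\lambda=\log(n/\epsilon)$. The trivial
bound $\tdeg(F)\le n$ suffices if $n$ is bounded or $\lambda\ge n$. We
therefore assume that $n$ is large and $\log n\le\lambda<n$.

\paragraph{Choosing the parameters.}
By Chebyshev's estimates there is a constant $c_0\in(0,1]$ such that, for
every integer $Q\ge1$, the set $\mathcal P$ of primes in $(Q,2Q]$ has at
least $c_0Q/\log(2Q)$ elements. Set
\[
 K=\left\lceil\frac{\lambda}{\log n}\right\rceil,\qquad
 Q=\left\lceil\left(\frac{12\,n(\log n)^2}{c_0\lambda}\right)^{1/3}\right\rceil,
 \qquad\Delta=\left\lceil\frac nQ\right\rceil.
\]
Then $K\le n$, $Q\le n$, and $Q=O((n(\log n)^2/\lambda)^{1/3})$. Using
$\log(2Q)\le2\log n$, we get
\begin{equation}\label{eq:dimension}
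 K\sum_{p\in\mathcal P}(p-1)
 \ge\frac{c_0\lambda Q^2}{2(\log n)^2}\ge\frac{6n}{Q}\ge3\Delta.
\end{equation}

\paragraph{An exact decomposition.}
For each integer $i$, let $W_i$ be given by Lemma~\ref{lem:localization}
with $\theta=i\Delta$. Put $r=\lceil n/\Delta\rceil+1$. Then $W_{-1}=1$
and $W_r=0$ identically, so
\[
 \sum_{i=-1}^{r-1}(W_i-W_{i+1})=1.
\]
The difference $W_i(x)-W_{i+1}(x)$ vanishes unless $|x|$ belongs to
\[
 I_i=\{z\in\mathbb Z:(i-1)\Delta<z<(i+2)\Delta\}.
\]
This set has fewer than $3\Delta$ elements. By \eqref{eq:dimension} and
Lemma~\ref{lem:interpolation}, some real combination $\varphi_i$ of the
functions $z^j\delta_p(z-b)$ agrees with $\varphi$ on $I_i$. The values of
$\varphi_i$ outside $I_i$ are multiplied by zero in the sum below, and
hence
\[
 F(x)=\sum_{i=-1}^{r-1}\bigl(W_i(x)-W_{i+1}(x)\bigr)\varphi_i(|x|)
 \qquad\forall x\in\{0,1\}^n.
\]
This identity holds over the reals. It writes $F$ as a sum of at most
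$N=4(r+1)KQ^2=O(n^4)$ terms of the form
\begin{equation}\label{eq:term}
 |x|^j\cdot\alpha W_i(x)\delta_p(|x|-b),
 \qquad\alpha\in\mathbb R,\quad p\in\mathcal P,\quad0\le j<K.
\end{equation}

\paragraph{Approximating the terms.}
Let $\eta=\epsilon/(Nn^K)$. Since $K\log n\le2\lambda$, we have
$\log(n/\eta)=O(\lambda)$. By Lemma~\ref{lem:product}, the function
$\alpha W_i(x)\delta_p(|x|-b)$ is $\eta$-close to a polynomial of degree
$O(Q\lambda(\log n)^2)$, regardless of the size of $\alpha$. The factor
$|x|^j$ is an integer of size at most $n^K$. Multiplying by it gives a
polynomial that is $(\epsilon/N)$-close to \eqref{eq:term}, and raises the
degree by at most $K\le2\lambda$. The sum of these polynomials is
$\epsilon$-close to $F$ and has degree
\[
 O\bigl(Q\lambda(\log n)^2\bigr)
 =O\bigl(n^{1/3}\lambda^{2/3}(\log n)^{8/3}\bigr).\qedhere
\]
\end{proof}

Corollary~\ref{cor:maj} follows by taking $F=\MAJ_n/2$. The error
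$1/(20n)$ is at least $n^{-2}$ for $n\ge20$, and
$n^{1/3}(\log n)^{10/3}=o(\sqrt{n/\log n})$.

\begin{remark}[Symmetric polynomials]
Localization is the only asymmetric step. Without it, keep the same $K$
and take $Q=\lceil2\log n\sqrt{n/(c_0\lambda)}\rceil$. The first
inequality in \eqref{eq:dimension} then lets us interpolate on all of
$\{0,\dots,n\}$. Lemma~\ref{lem:primepower}(a) approximates each of the
polynomially many terms $\alpha|x|^j\delta_p(|x|-b)$ by a polynomial in
$|x|$ of degree $O(Q\lambda)$. Every symmetric function thus has a
\emph{symmetric} approximation of degree
$O(\sqrt{n\log(n/\epsilon)}\log n)$. So the lower bound
of~\cite[Corollary~23]{BHLR19} is tight up to logarithmic factors. For
$\AND_n$ this was observed in~\cite{KV26}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{circuitrestatement}[Restated]
Let $C$ be an $\ACm$ circuit with $n\ge2$ inputs and $w$ outputs, of depth
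at most $d\ge1$ and size at most $s$, and let
$g\colon\{0,1\}^w\to\mathbb R$ be symmetric. For $\epsilon\in(0,1/4)$,
$E=\log(1/\epsilon)$, and $\Lambda=E+w^{1/3}E^{2/3}(\log w)^{13/3}$,
\[
 \tdeg(g\circ C)\le
 \begin{cases}
  C_m^d(\log s)^{d-1}(\Lambda+\log n),&\mu=1,\\[2pt]
  C_m^d(\log s)^{(\mu-1)(d-1)+1}(\log n)^{\mu-2}\Lambda,&\mu\ge2.
 \end{cases}
\]
\end{circuitrestatement}
\begin{proof}
If $w=1$, then $g$ is a polynomial $P$ of degree at most $D=1$. If
$w\ge2$, then $\log(2w/\epsilon)\le2E\log w$, and Theorem~\ref{thm:sym}
gives a polynomial $P$ that is $(\epsilon/2)$-close to $g$ and has degree
\[
 D=O\bigl(w^{1/3}E^{2/3}(\log w)^{10/3}\bigr).
\]
In either case $D\log(w+1)+\log(2/\epsilon)=O(\Lambda)$. Apply
Proposition~\ref{prop:circuit} to $P\circ C$ with error $\epsilon/2$, and
use $\tau(C)\le\nu(d-1)$.
\end{proof}

\section{Application to quantum computation}\label{sec:quantum}
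An $\NMQC$ computation measures each qubit of a fixed state in one of two
bases, selected by a fixed parity of the input, and outputs the parity of
the outcomes. The following bound rests on the correspondence with
periodic Fourier representations~\cite{HCLB11,Mor19}.

\begin{fact}[{\cite[Section~7.2]{OM26}}]\label{fact:nmqc}
Let $f\colon\{0,1\}^n\to\{0,1\}$ and $\epsilon\in(0,1/2)$, and let
$D=\mathsf{deg}_{\mathbb T,\sqrt\epsilon/\pi}(f/2)$. Then $f$ has an
$\NMQC$ computation on at most $(n+1)^D$ qubits that errs with probability
at most $\epsilon$ on each input.
\end{fact}

Combining this with Theorem~\ref{thm:sym} gives the next bound.

\begin{corollary}
Fix $c>0$. Every symmetric Boolean function of $n$ bits has an $\NMQC$
computation on $2^{O(n^{1/3}(\log n)^{13/3})}$ qubits that errs with
probability at most $n^{-c}$ on each input.
\end{corollary}

No shared randomness is needed. By contrast, computing $\MAJ_n$ without
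error takes at least $2^{n/2}-1$ qubits. This follows from Mori's lower
bound $2^{\deg_{\mathbb F_2}(f)}-1$~\cite{Mor19}, because $\MAJ_n$ is
nonzero and vanishes on all inputs of weight below $n/2$.

\section{Conclusion}\label{sec:conclusion}
We reduced the exponent of $\log s$ in the torus approximation of $\ACm$
circuits by $|\mu-2|$, and extended the approximation to a symmetric
output gate at a cost of about the cube root of its fan-in. In particular,
$\MAJ$ has torus degree $\widetilde O(n^{1/3})$ at inverse-polynomial
error, polynomially below the conjectured value.

We do not know whether the exponent $1/3$ is optimal, and we prove no
lower bounds. It also remains open whether the coefficient $\mu-1$ of the
depth can be lowered.

\section*{AI disclosure}
The arguments and the text of this paper were produced by an AI model. The
proofs have not been formally verified.

\end{document}
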